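\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Span}{\mathrm{Span}_{\mathbb{R}}}
\newcommand{\rVol}{\mathrm{rVol}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Lsym}{L^{\mathrm{sym}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the formula for Ehrhart-like polynomials]{A short proof of the positive formula for the symmetric Ehrhart-like polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin, Hopkins, McConville and Postnikov attached Ehrhart-like polynomials to chip-firing processes on the weight lattice of a root system, and Hopkins and Postnikov found a positive formula for the symmetric ones. Their proof rests on an integrality property of slices of permutohedra, which they reduced to a bound on projections of root polytopes and then checked type by type, partly by computer. We give a short, uniform proof of the formula in its full two-parameter form. The main point is that the integrality property follows from a one-paragraph descent argument, with no reference to root polytopes.
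\end{abstract}

\maketitle

\section{Introduction and statement of results}

Interval-firing is a form of chip-firing, due to Galashin, Hopkins, McConville and Postnikov~\cite{GHMP}, in which the states are the weights of a root system and a move adds a positive root. For the symmetric version of this process, Hopkins and Postnikov~\cite{HP} found a positive formula for the number of weights with a prescribed stabilization. This paper gives a short proof of their formula. We begin by recalling the setting.

Let $\Phi$ be an irreducible, reduced, crystallographic root system in a Euclidean space $V$, with positive roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_n$, Weyl group $W$, root lattice $Q$, weight lattice $P$ and dominant weights $P_{\geq0}$. Fix a $W$-invariant function $\kk\colon\Phi\to\ZZ_{\geq0}$, written $\alpha\mapsto k_\alpha$. If there are two root lengths, its values on long and short roots are denoted $k_l$ and $k_s$. We assume that $\kk$ is \emph{good}, meaning that $k_l>0$ implies $k_s>0$ when there are two lengths. Constant functions are good. The \emph{symmetric interval-firing process} on $P$ has the moves
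\[
\nu\longrightarrow\nu+\alpha\qquad\text{for $\alpha\in\Phi^+$ with } -k_\alpha-1\leq\ip{\nu}{\alpha^\vee}\leq k_\alpha-1 .
\]
Such a move \emph{fires} $\alpha$, and a weight is \emph{stable} if no root can be fired from it. Let $\Gamma$ be the undirected graph on $P$ whose edges are these moves.

\begin{thm}[{\cite[Corollary 9.2]{GHMP}}]\label{thm:confluence}
The process is terminating and confluent. That is, every sequence of moves is finite, and each connected component of $\Gamma$ contains exactly one stable weight.
\end{thm}

That stable weight is the \emph{stabilization} of each member of its component. Theorem~\ref{thm:confluence} is needed even to define the polynomials below. Apart from standard facts about root systems, it is the only result we use without proof.

For $\lambda\in P$, let $\lambda_\dom$ be the dominant weight in $W\lambda$, and let $w_\lambda$ be the shortest element of $W$ with $w_\lambda\lambda_\dom=\lambda$. Put $\rho_\kk\coloneqq\frac12\sum_{\alpha\in\Phi^+}k_\alpha\alpha$, so that $\ip{\rho_\kk}{\alpha_i^\vee}=k_{\alpha_i}$. The \emph{symmetric Ehrhart-like polynomial} $\Lsym_\lambda(\kk)$ is the number of weights whose stabilization is
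\[
\eta_\kk(\lambda)\coloneqq w_\lambda(\lambda_\dom+\rho_\kk).
\]
Set $I^{0,1}_\lambda\coloneqq\{i\colon\ip{\lambda_\dom}{\alpha_i^\vee}\in\{0,1\}\}$, and write $W_I$ for the parabolic subgroup generated by the simple reflections $s_i$ with $i\in I$. For $X\subseteq\Phi^+$ put $\kk^X\coloneqq\prod_{\alpha\in X}k_\alpha$, and call a weight $\mu$ \emph{$X$-minuscule} if
\[
\ip{\mu}{\alpha^\vee}\in\{0,1\}\qquad\text{for all }\alpha\in\Phi^+\cap\Span(X).
\]
Finally, if $X$ is a linearly independent subset of a lattice $\Lambda$, its \emph{relative volume} $\rVol_\Lambda(X)$ is the index of $\ZZ X$ in $\Lambda\cap\Span(X)$. By the Smith normal form, this is also the greatest common divisor of the maximal minors of $X$ in a basis of $\Lambda$.

\begin{thm}[Hopkins and Postnikov]\label{thm:main}
Let $\lambda\in P$ and let $\kk$ be good. If $\ip{\lambda}{\alpha^\vee}=-1$ for some $\alpha\in\Phi^+$, then $\Lsym_\lambda(\kk)=0$. Otherwise
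\[
\Lsym_\lambda(\kk)=\sum_{\substack{X\subseteq\Phi^+\\ \text{linearly independent}}}
\#\bigl\{\mu\in w_\lambda W_{I^{0,1}_\lambda}\lambda_\dom\colon\mu\text{ is $X$-minuscule}\bigr\}\cdot\rVol_Q(X)\,\kk^X .
\]
\end{thm}

For constant $\kk$ this is \cite[Theorem 1.1]{HP}, and for general $\kk$ it is the last theorem of \cite[\S3]{HP}. We keep the overall plan of Hopkins and Postnikov, which is to count the lattice points of a permutohedron and then sort them by stabilization. The count starts from the following extension of Stanley's formula for zonotopes~\cite{Stanley}.

\begin{prop}\label{prop:zonotope}
Let $\Lambda$ be a lattice of full rank in a real vector space, $K$ a compact convex set, $v_1,\dots,v_m\in\Lambda$ and $k_1,\dots,k_m\in\ZZ_{\geq0}$. Then
\[
\#\Bigl(\Bigl(K+\sum_{i=1}^m[0,k_iv_i]\Bigr)\cap\Lambda\Bigr)=\sum_X N_X(K)\,\rVol_\Lambda(X)\prod_{v_i\in X}k_i,
\]
where $X$ runs over the linearly independent sublists of $v_1,\dots,v_m$, and $N_X(K)$ is the number of affine subspaces of the form $\mu+\Span(X)$, with $\mu\in\Lambda$, that meet $K$.
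\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We may assume that $v\coloneqq v_m$ is nonzero. Put $K'\coloneqq K+\sum_{i<m}[0,k_iv_i]$ and $g\coloneqq\rVol_\Lambda(\{v\})$, and let a bar denote images modulo $\RR v$. If a line $\mu+\RR v$ with $\mu\in\Lambda$ meets $K'$, it does so in a closed segment. Adding $[0,k_mv]$ extends this segment by a half-open one containing exactly $k_mg$ lattice points. Hence
\[
\#\bigl((K'+[0,k_mv])\cap\Lambda\bigr)=\#(K'\cap\Lambda)+k_mg\cdot\#(\overline{K'}\cap\overline\Lambda).
\]
Apply the inductive hypothesis to both terms. The first gives the sublists omitting $v_m$. The second gives the sublists $X=Y\cup\{v_m\}$: such an $X$ is independent exactly when $\overline Y$ is, and then $N_X(K)=N_{\overline Y}(\overline K)$ and $\rVol_\Lambda(X)=g\cdot\rVol_{\overline\Lambda}(\overline Y)$.
\end{proof}

For lattice polytopes $K$ this is \cite[Theorem 1.2]{HP}, which is deduced there from McMullen's polynomiality theorem. The induction above is the familiar deletion--contraction argument for zonotopes; compare~\cite{DM}.

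We take $K$ to be a translate of a \emph{permutohedron} $\Pi(\lambda)\coloneqq\mathrm{ConvexHull}(W\lambda)$. Write $\Pi^Q(\lambda)\coloneqq\Pi(\lambda)\cap(\lambda+Q)$. The evaluation of $N_X$ depends on the following integrality property, which is the hard step in~\cite{HP}.

\begin{lemma}\label{lem:slice}
Let $\lambda\in P_{\geq0}$ and $\mu\in\lambda+Q$, and let $U\subseteq V$ be a subspace spanned by roots. If $\mu+U$ meets $\Pi(\lambda)$, then it meets $\Pi^Q(\lambda)$.
\end{lemma}

Hopkins and Postnikov derive this from the fact that the projection of a root polytope to such a subspace lies in a dilate, by a factor less than $2$, of the root polytope of the subsystem. They verify that fact using the classification, with a computer for the exceptional types, and they ask for a uniform proof of the lemma \cite[\S4.5]{HP}. Cellini and Marietti~\cite{CM} reduced the projection bound uniformly to a numerical inequality, which they then checked case by case. Lemma~\ref{lem:slice} is also equivalent to the split case of a conjecture of Kottwitz and Rapoport related to Mazur's inequality, which had been proved earlier by Gashi \cite[Theorem 1.2]{Gashi}. His proof uses the same bound by $2$, obtained with Schedler for simply laced systems, together with the numbers game of~\cite{GS} and a folding argument for the other types.

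All of these arguments aim to show that a particular point of $\mu+U$ lies in $\Pi(\lambda)$, and this is where the bound enters. We instead start at $\lambda$ and walk inside $\Pi^Q(\lambda)$ until we reach $\mu+U$, without prescribing the point of arrival. The model is the textbook argument on saturated sets of weights \cite[\S13.4, Lemma B]{Humphreys}. The one extra ingredient is an average over the reflection group of $U$.

Section~\ref{sec:points} proves Lemma~\ref{lem:slice} and counts $\Pi^Q(\lambda+\rho_\kk)$. Section~\ref{sec:sym} splits this set into components of $\Gamma$ and deduces Theorem~\ref{thm:main} by induction on $\lambda$. That step needs neither M\"obius inversion nor the lattice structure of the dominance order, both of which are used in~\cite{HP}. Section~\ref{sec:future} notes two questions that we leave open.

\section{Lattice points in permutohedra}\label{sec:points}

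\subsection{Background on root systems and permutohedra}

We write $\mu\leq\lambda$ if $\lambda-\mu$ is a nonnegative integer combination of simple roots. For $I\subseteq\{1,\dots,n\}$, let $\Phi_I$ be the set of roots in $\Span\{\alpha_i\colon i\in I\}$, and let $\Phi_I^+\coloneqq\Phi_I\cap\Phi^+$. The following facts are standard; see~\cite{BB,Humphreys,Stembridge}.

\begin{enumerate}[(F1)]
\item If $v\in V$ is dominant and $J=\{j\colon\ip{v}{\alpha_j}=0\}$, then the stabilizer of $v$ is $W_J$, and the roots orthogonal to $v$ are those of $\Phi_J$.
\item The shortest representatives of the cosets $wW_I$ form the set $W^I$ of those $w$ with $w\alpha_i\in\Phi^+$ for all $i\in I$, or equivalently with $w\Phi_I^+\subseteq\Phi^+$.
\item Let $\alpha,\beta$ be roots with $\alpha\neq-\beta$. Then $\ip{\alpha}{\beta^\vee}\geq-3$, and $\ip{\alpha}{\beta^\vee}\geq-1$ if $|\alpha|\leq|\beta|$. If $\ip{\alpha}{\beta}<0$, then $\alpha+\beta$ is a root.
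\item Every root is $W$-conjugate to a simple root occurring in its expansion.
\item If $\lambda\in P_{\geq0}$ and $v\in\Pi(\lambda)$, then $\lambda-v$ is a nonnegative real combination of simple roots. Moreover $\Pi^Q(\lambda)=\{\nu\in P\colon\nu_\dom\leq\lambda\}$.
\end{enumerate}
We also use that $\Pi^Q(\lambda)$ is \emph{saturated}:
\begin{equation}\label{eq:saturated}
\nu\in\Pi^Q(\lambda),\quad\alpha\in\Phi,\quad\ip{\nu}{\alpha}>0\quad\Longrightarrow\quad\nu-\alpha\in\Pi^Q(\lambda).
\end{equation}
This holds because $\nu-\alpha$ lies on the segment from $\nu$ to its reflection $s_\alpha\nu$.

The next observation is \cite[Proposition 2.1]{HP}. We include a proof.

\begin{prop}\label{prop:parabolic}
If $U$ is spanned by roots and $y\in U^\perp$, then there is $w\in W$ such that $wy$ is dominant and $wU$ is spanned by simple roots. In particular, the group $Q\cap U$ is generated by $\Phi\cap U$.
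\end{prop}

\begin{proof}
Choose $x\in U^\perp$ orthogonal to no root outside $U$, and so close to $y$ that $\ip{x}{\alpha}<0$ for each root $\alpha$ with $\ip{y}{\alpha}<0$. Take $w$ with $wx$ dominant. Then $wy$ is dominant too. The roots in $wU$ are those orthogonal to $wx$, so (F1) applies.
\end{proof}

\subsection{The integrality property and the lattice point formula}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
Let $W_U$ be the group generated by the reflections in the roots of $U$, and let $\bar v$ be the orthogonal projection of $v\in V$ to $U^\perp$. The orbit $W_Uv$ lies in $v+U$, and its average is $W_U$-fixed, so that average is $\bar v$. Averaging a point of $(\mu+U)\cap\Pi(\lambda)$ gives $\bar\mu\in\Pi(\lambda)$. The lemma is unchanged if $\mu$ and $U$ are moved by an element of $W$. By Proposition~\ref{prop:parabolic} we may therefore assume that $\bar\mu$ is dominant and $U=\Span\{\alpha_j\colon j\in J\}$.

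Consider the weights $\nu\in\Pi^Q(\lambda)$ such that
\[
\nu\equiv\mu+\sum_{i\notin J}c_i\alpha_i\pmod U\qquad\text{with all }c_i\in\ZZ_{\geq0}.
\]
The weight $\lambda$ is one of them, since $\lambda-\mu\in Q$ and (F5) applies to $\bar\mu$. Choose one with $\sum c_i$ minimal, and suppose that $\nu\notin\mu+U$. As $\bar\mu$ is dominant,
\[
0<|\bar\nu-\bar\mu|^2=\sum_{i\notin J}c_i\ip{\bar\nu-\bar\mu}{\alpha_i}\leq\sum_{i\notin J}c_i\ip{\bar\nu}{\alpha_i}.
\]
So some $i\notin J$ has $c_i\geq1$ and $\ip{\bar\nu}{\alpha_i}>0$. Since $\bar\nu$ is the average of $W_U\nu$, some $u\in W_U$ has $\ip{u\nu}{\alpha_i}>0$. By~\eqref{eq:saturated}, the weight $u\nu-\alpha_i$ lies in $\Pi^Q(\lambda)$. It is congruent to $\nu-\alpha_i$ modulo $U$, which contradicts minimality.
\end{proof}

Once a slice is known to contain a lattice point, the classical argument for minuscule representatives (compare \cite[\S1]{Stembridge}) picks out a canonical one.

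\begin{prop}\label{prop:minuscule}
Let $\lambda\in P_{\geq0}$, $\mu\in\lambda+Q$, $X\subseteq\Phi^+$ and $U\coloneqq\Span(X)$. If $\mu+U$ meets $\Pi(\lambda)$, then it contains exactly one $X$-minuscule element of $\Pi^Q(\lambda)$.
\end{prop}

\begin{proof}
The finite set $S\coloneqq(\mu+U)\cap\Pi^Q(\lambda)$ is nonempty by Lemma~\ref{lem:slice}. Among its elements of least norm, let $\nu$ be maximal for $\leq$. For $\alpha\in\Phi^+\cap U$ we have
\[
|\nu\pm\alpha|^2=|\nu|^2+|\alpha|^2\bigl(1\pm\ip{\nu}{\alpha^\vee}\bigr).
\]
If $\ip{\nu}{\alpha^\vee}\geq2$, then $\nu-\alpha$ is shorter than $\nu$ and lies in $S$ by~\eqref{eq:saturated}. If $\ip{\nu}{\alpha^\vee}\leq-1$, then $\nu+\alpha$ is no longer than $\nu$ and lies in $S$. Both contradict the choice of $\nu$, so $\nu$ is $X$-minuscule.

Let $\nu'\in S$ be $X$-minuscule as well. Then $\gamma\coloneqq\nu-\nu'$ lies in $Q\cap U$, and $|\ip{\gamma}{\alpha^\vee}|\leq1$ for all $\alpha\in\Phi\cap U$. Using Proposition~\ref{prop:parabolic}, write $\gamma=\beta_1+\dots+\beta_m$ with $\beta_j\in\Phi\cap U$ and $m$ minimal. By (F3) and minimality, no two of the $\beta_j$ have negative inner product. If $m\geq1$, this gives $\ip{\gamma}{\beta_1^\vee}\geq2$, which is impossible. Hence $\nu=\nu'$.
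\end{proof}

For $\mu\in P$ define
\[
R(\mu)\coloneqq\sum_X\rVol_Q(X)\,\kk^X,
\]
where the sum is over the linearly independent $X\subseteq\Phi^+$ for which $\mu$ is $X$-minuscule.

\begin{thm}\label{thm:count}
For $\lambda\in P_{\geq0}$ we have $\#\Pi^Q(\lambda+\rho_\kk)=\sum_{\mu\in\Pi^Q(\lambda)}R(\mu)$.
\end{thm}

\begin{proof}
We have $\Pi(\lambda+\rho_\kk)=\Pi(\lambda)+\sum_{\alpha\in\Phi^+}k_\alpha[-\alpha/2,\alpha/2]$. Indeed, both sides are $W$-invariant polytopes on which $\ip{\cdot}{x}$ has maximum $\ip{\lambda+\rho_\kk}{x}$ for every dominant $x$. Since $2\rho_\kk\in Q$, translation by $\rho_\kk-\lambda$ carries $\Pi^Q(\lambda+\rho_\kk)$ onto
\[
\Bigl(K+\sum_{\alpha\in\Phi^+}[0,k_\alpha\alpha]\Bigr)\cap Q,\qquad\text{where }K\coloneqq\Pi(\lambda)-\lambda.
\]
Now apply Proposition~\ref{prop:zonotope}. By Proposition~\ref{prop:minuscule}, $N_X(K)$ is the number of $X$-minuscule weights in $\Pi^Q(\lambda)$.
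\end{proof}

\section{Symmetric Ehrhart-like polynomials}\label{sec:sym}

\subsection{Components of the interval-firing graph}

The facts in this subsection go back to \cite{GHMP} and \cite[\S3]{HP}. We derive them from Theorem~\ref{thm:confluence}, so that the ``permutohedron non-escaping lemma'' of~\cite{GHMP} need not be quoted separately.

The edges of $\Gamma$ are the pairs of weights $x\pm\alpha/2$ with $\alpha\in\Phi$ and $|\ip{x}{\alpha^\vee}|\leq k_\alpha$. Hence $W$ acts on $\Gamma$ and permutes its components. The definition of the moves also shows that
\begin{equation}\label{eq:reflect}
\text{if }-k_{\alpha_i}-1\leq\ip{\nu}{\alpha_i^\vee}\leq0,\text{ then repeated firing of $\alpha_i$ takes $\nu$ to $s_i\nu$.}
\end{equation}
For $\lambda\in P_{\geq0}$ and $I=I^{0,1}_\lambda$, expanding $\beta^\vee$ in simple coroots gives
\begin{equation}\label{eq:two}
\ip{\lambda}{\beta^\vee}\geq2\qquad\text{for all }\beta\in\Phi^+\setminus\Phi_I .
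\end{equation}
By (F1), the stabilizers of $\lambda$ and of $\lambda+\rho_\kk$ both lie in $W_I$. In particular $w_{w\lambda}=w$ for every $w\in W^I$.

\begin{prop}\label{prop:stable}
Let $\lambda\in P_{\geq0}$ and $I=I^{0,1}_\lambda$, and let $w\in W$ satisfy $w_{w\lambda}=w$. Then $w(\lambda+\rho_\kk)$ is stable if and only if $w\in W^I$.
\end{prop}

\begin{proof}
If $w\notin W^I$, pick $i\in I$ with $\alpha\coloneqq-w\alpha_i\in\Phi^+$. As $ws_i$ is shorter than $w$, the reflection $s_i$ does not fix $\lambda$, so $\ip{\lambda}{\alpha_i^\vee}=1$. Thus $\ip{w(\lambda+\rho_\kk)}{\alpha^\vee}=-k_\alpha-1$, and $\alpha$ can be fired.

Now let $w\in W^I$ and $\alpha\in\Phi^+$, and write $\alpha=\pm w\beta$ with $\beta\in\Phi^+$. By (F4), $\ip{\rho_\kk}{\beta^\vee}\geq k_\beta=k_\alpha$. If the sign is $+$, then $\ip{w(\lambda+\rho_\kk)}{\alpha^\vee}\geq k_\alpha$. If it is $-$, then $\beta\notin\Phi_I$, and \eqref{eq:two} gives $\ip{w(\lambda+\rho_\kk)}{\alpha^\vee}\leq-k_\alpha-2$. In neither case can $\alpha$ be fired.
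\end{proof}

The next proof combines the least action principle of chip-firing with an invariant of the kind used in \cite{GS} and \cite[Proposition 2.7]{HP}.

\begin{lemma}\label{lem:simple}
Every $\nu\in P_{\geq0}$ can be taken, by firing only simple roots, to a weight $\mu+\rho_\kk$ with $\mu\in P_{\geq0}$. For all $\lambda\in P_{\geq0}$ we then have $\nu\leq\lambda+\rho_\kk$ if and only if $\mu\leq\lambda$.
\end{lemma}

\begin{proof}
Let $D$ be the set of $\xi\in P$ with $\ip{\xi}{\beta^\vee}\geq-k_\beta-1$ for all $\beta\in\Phi^+$. It contains $\nu$. Since the process terminates, the first claim follows if every $\xi\in D$ outside $\rho_\kk+P_{\geq0}$ can be taken to another element of $D$ by firing simple roots.

If $\ip{\xi}{\alpha_i^\vee}<0$ for some $i$, then \eqref{eq:reflect} takes $\xi$ to $s_i\xi$. This lies in $D$ because $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$. Otherwise $\xi$ is dominant and $\ip{\xi}{\alpha_i^\vee}<k_{\alpha_i}$ for some $i$. Choose such an $\alpha_i$ as short as possible, and fire it. For $\beta\in\Phi^+$ with $|\beta|\geq|\alpha_i|$, (F3) gives $\ip{\xi+\alpha_i}{\beta^\vee}\geq-1$. If $|\beta|<|\alpha_i|$, then $k_l=k_{\alpha_i}\geq1$, so $k_s\geq1$ since $\kk$ is good. By our choice, $\ip{\xi}{\alpha_j^\vee}\geq k_s\geq1$ for every short simple root $\alpha_j$. Then (F4) and (F3) give $\ip{\xi+\alpha_i}{\beta^\vee}\geq1-3\geq-k_s-1$. So $\xi+\alpha_i\in D$.

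For the second claim, suppose that $\alpha_i$ can be fired from some $\xi\leq\lambda+\rho_\kk$. Then $\ip{\lambda+\rho_\kk-\xi}{\alpha_i^\vee}>0$. Since $\ip{\alpha_j}{\alpha_i^\vee}\leq0$ for $j\neq i$, the root $\alpha_i$ occurs in $\lambda+\rho_\kk-\xi$, and so $\xi+\alpha_i\leq\lambda+\rho_\kk$. The reverse implication is trivial. Thus firing a simple root never changes whether a weight is $\leq\lambda+\rho_\kk$.
\end{proof}

For $\lambda\in P_{\geq0}$, let $C_\lambda$ be the component of $\Gamma$ containing $\lambda+\rho_\kk$, and let $WC_\lambda$ be the union of its $W$-translates.

\begin{prop}\label{prop:components}
For $\lambda\in P_{\geq0}$ and $I=I^{0,1}_\lambda$ there are disjoint unions
\[
WC_\lambda=\bigsqcup_{w\in W^I}wC_\lambda\qquad\text{and}\qquad
\Pi^Q(\lambda+\rho_\kk)=\bigsqcup_{\mu\in P_{\geq0},\ \mu\leq\lambda}WC_\mu .
\]
\end{prop}

\begin{proof}
For $i\in I$, \eqref{eq:reflect} connects $s_i(\lambda+\rho_\kk)$ to $\lambda+\rho_\kk$. So $W_I$ preserves $C_\lambda$, which gives the first union. As $\lambda$ ranges over $P_{\geq0}$ and $w$ over $W^{I^{0,1}_\lambda}$, the weights $w(\lambda+\rho_\kk)$ are stable by Proposition~\ref{prop:stable}. They are distinct, because the stabilizer of $\lambda+\rho_\kk$ lies in $W_{I^{0,1}_\lambda}$. By Theorem~\ref{thm:confluence} their components $wC_\lambda$ are distinct, so both unions are disjoint.

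Given $\nu\in P$, apply Lemma~\ref{lem:simple} to $\nu_\dom$. The resulting $\mu$ has $\nu\in WC_\mu$. By (F5), $\nu\in\Pi^Q(\lambda+\rho_\kk)$ if and only if $\nu_\dom\leq\lambda+\rho_\kk$, that is, if and only if $\mu\leq\lambda$.
\end{proof}

\subsection{Proof of the positive formula}

It remains to share out the count among the components in one $W$-orbit. We do this as in~\cite[\S3.2]{HP}.

\begin{prop}\label{prop:symmetry}
Let $\lambda\in P_{\geq0}$ and $I=I^{0,1}_\lambda$. Then $R(w\mu)=R(\mu)$ for all $w\in W^I$ and $\mu\in W_I\lambda$.
\end{prop}

\begin{proof}
Since $W_I$ permutes $\Phi\setminus\Phi_I$, \eqref{eq:two} gives $|\ip{\mu}{\alpha^\vee}|\geq2$ for all roots $\alpha\notin\Phi_I$. So only subsets of $\Phi_I^+$ contribute to $R(\mu)$, and only subsets of $\Phi^+\cap w\Phi_I=w\Phi_I^+$ contribute to $R(w\mu)$. For $X\subseteq\Phi_I^+$, the element $w$ maps $\Phi^+\cap\Span(X)$ onto $\Phi^+\cap\Span(wX)$. Hence $\mu$ is $X$-minuscule exactly when $w\mu$ is $wX$-minuscule. Finally, $w$ preserves $\rVol_Q(X)$ and $\kk^X$.
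\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the given weight as $w\lambda$, where now $\lambda$ is dominant and $w=w_{w\lambda}$, and put $I=I^{0,1}_\lambda$. By Proposition~\ref{prop:stable} with $\kk=0$, we have $w\notin W^I$ exactly when $\ip{w\lambda}{\alpha^\vee}=-1$ for some $\alpha\in\Phi^+$. In that case the same proposition shows that $\eta_\kk(w\lambda)=w(\lambda+\rho_\kk)$ is not stable, so $\Lsym_{w\lambda}(\kk)=0$. Otherwise $\eta_\kk(w\lambda)$ is stable, and $\Lsym_{w\lambda}(\kk)=\#(wC_\lambda)=\#C_\lambda$.

Comparing Proposition~\ref{prop:components} with Theorem~\ref{thm:count} and (F5), we obtain
\[
\sum_{\nu\in P_{\geq0},\ \nu\leq\lambda}\#(WC_\nu)=\#\Pi^Q(\lambda+\rho_\kk)=\sum_{\nu\in P_{\geq0},\ \nu\leq\lambda}\ \sum_{\mu\in W\nu}R(\mu).
\]
These sums are finite and the identity holds for every dominant $\lambda$. Induction on $\lambda$ therefore gives $\#(WC_\lambda)=\sum_{\mu\in W\lambda}R(\mu)$. The left side equals $\#W^I\cdot\#C_\lambda$. Since the stabilizer of $\lambda$ lies in $W_I$, the orbit $W\lambda$ is the disjoint union of the sets $uW_I\lambda$ for $u\in W^I$. By Proposition~\ref{prop:symmetry}, $R$ has the same sum over each of them. Dividing by $\#W^I$, we conclude that for $w\in W^I$,
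\[
\Lsym_{w\lambda}(\kk)=\#C_\lambda=\sum_{\mu\in wW_I\lambda}R(\mu).
\]
Substituting the definition of $R$ and exchanging the two sums gives the stated formula.
\end{proof}

\begin{example}
Let $\Phi=B_2$, with $\Phi^+=\{e_1,e_2,e_1\pm e_2\}$, and let $\lambda=e_1$. Here $W_{I^{0,1}_\lambda}=W$. Of the four weights $\pm e_1,\pm e_2$, all are $\varnothing$-minuscule, two are $X$-minuscule for each singleton $X$, and none is $X$-minuscule when $\#X=2$. So $\Lsym_\lambda(\kk)=4k_l+4k_s+4$. For $\kk=1$ this agrees with $\#\Pi^Q(\lambda+\rho_\kk)-\#\Pi^Q(\rho_\kk)=24-12$.
\end{example}

\section{Future directions}\label{sec:future}

Our argument settles the request in \cite[\S4.5]{HP} for a uniform proof of the integrality property. It does so by avoiding the bound on projections of root polytopes, and it gives no new proof of that bound. One may still ask for a uniform argument to replace the final check in~\cite{CM}.

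We have also proved nothing about the truncated Ehrhart-like polynomials of~\cite{GHMP}. Hopkins and Postnikov showed that $R(\mu)$ is not always the truncated polynomial of $\mu$, and asked whether it is in Types~A and~B \cite[\S4.1]{HP}. The induction in Section~\ref{sec:sym} only sees sums of $R$ over whole $W$-orbits, so that question needs a further idea.

\end{document}
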